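\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem*{exa*}{Example}

\def\on{\operatorname}
\def\op{{\on{op}}}
\def\id{\on{id}}
\def\im{\on{im}}
\def\Fun{\on{Fun}}
\def\Hom{\on{Hom}}
\def\Map{\on{Map}}
\def\SW{\on{SW}}
\def\Ch{\on{Ch}_{\ge 0}}
\def\lra{\longrightarrow}
\def\lla{\longleftarrow}
\def\bA{\mathbb{A}}
\def\hA{\widehat{\mathbb{A}}}
\def\bE{\mathbb{E}}
\def\bJ{\mathbb{J}}
\def\NN{\mathbb{N}}
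\def\DDelta{{\boldsymbol{\Delta}}}
\def\Cc{\EuScript{C}}
\def\Nc{\EuScript{N}}
\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\Hc{\EuScript{H}}
\def\X{\EuScript{X}}
\def\Y{\EuScript{Y}}
\def\Cat{\mathrm{Cat}}
\def\Rex{\mathrm{Rex}}
\def\St{\mathrm{St}}
\def\PSt{\mathrm{PSt}}

\setlist[enumerate,1]{label=(\arabic*)}

\title{The categorified Dold-Kan correspondence characterizes prestability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dyckerhoff's categorified Dold-Kan correspondence identifies $2$-simplicial stable
$\infty$-categories with connective complexes of stable $\infty$-categories. We show that
stability is not needed, and we find the condition that is. In a pointed $(\infty,2)$-category
with finite limits, the passage to normalized chains is an equivalence if and only if all
$\infty$-categories of morphisms are prestable and composition is right exact. In particular,
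the correspondence extends to prestable $\infty$-categories, as an equivalence of
$(\infty,2)$-categories.
\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Dold and Kan \cite{dold,kan}, a simplicial abelian group $A_\bullet$ can be
recovered from the groups
\[
  \ker(d_1)\cap\dots\cap\ker(d_n)\subset A_n
\]
together with the differential $d_0$. Dyckerhoff \cite{dyck} discovered that the same is true
for stable $\infty$-categories, provided that the simplex category is treated as a $2$-category
$\DDelta$.

\begin{thm*}[Dyckerhoff]
Normalized chains define an equivalence from the $\infty$-category of $2$-simplicial stable
$\infty$-categories to the $\infty$-category of connective complexes of stable
$\infty$-categories.
\end{thm*}

He also posed the problem of finding axioms on an $(\infty,2)$-category of coefficients under
which this correspondence persists \cite[\S 3.2]{dyck}. In this work, we give a condition that is
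both sufficient and necessary. Recall from \cite{sag} that an $\infty$-category is {\em
prestable} if it is equivalent to a full subcategory of a stable $\infty$-category closed under
finite colimits and extensions. The connective part of any $t$-structure is an example. We call an
$(\infty,2)$-category {\em locally prestable} if its $\infty$-categories of morphisms are
prestable and composition preserves finite colimits in each variable.

\begin{thm*}
Let $\bA$ be a pointed $(\infty,2)$-category with finite limits, and let
\[
  \Cc:\bA_\DDelta\lra\Ch(\bA)
\]
be the normalized chains functor. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\bA$ is locally prestable.
\item $\Cc$ is an equivalence of $(\infty,2)$-categories.
\item $\Cc$ is fully faithful on underlying $\infty$-categories.
\end{enumerate}
\end{thm*}

The terminology is fixed in \S\ref{sec:basic}. The full statement, Theorem \ref{thm:main}, also
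covers $(\infty,2)$-categories without pullbacks and describes the inverse of $\Cc$. The
following example contains the mechanism that makes prestability the right condition.

\begin{exa*}
Let $\B$ be prestable. Waldhausen's construction $S_\bullet(\B)$ \cite{waldhausen} has two path
objects, obtained by forgetting the first or the last face map. Both have the arrow category of
$\B$ in degree $1$. Their normalized complexes are
\[
  \B\overset{\id}{\lla}\B\lla 0\lla\cdots
  \qquad\text{and}\qquad
  \B\overset{\Sigma}{\lla}\B\lla 0\lla\cdots.
\]
Recovering the second path object from its complex means recovering an arrow $a\to b$ from its
connecting map $b/a\to\Sigma a$. Prestability says exactly that these two kinds of data are
equivalent. It is not necessary that $\Sigma$ be invertible.
\end{exa*}

The theorem has the following consequences.
\begin{enumerate}[label=(\Roman*)]
\item The correspondence holds for prestable $\infty$-categories and right exact functors. This
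is the largest class of pointed $\infty$-categories and functors, closed under finite limits, for
which it holds (Corollary \ref{cor:max}).
\item Dyckerhoff's equivalence is an equivalence of $(\infty,2)$-categories. It has presentable
and linear variants, and it holds in every idempotent complete lax additive $(\infty,2)$-category
in the sense of Christ, Dyckerhoff, and Walde \cite{cdw} (Example \ref{exa:coeff}).
\item One may also normalize by the kernels of $d_0,\dots,d_{n-1}$. Stability is what makes the
choice irrelevant: both normalizations are equivalences if and only if $\bA$ is locally stable
(Corollary \ref{cor:stable}).
\item Compatible connectivity conditions on a $2$-simplicial stable $\infty$-category correspond
bijectively to those on its normalized complex (Corollary \ref{cor:aisle}).
\end{enumerate}

The closest extensions of \cite{dyck} that we know are the duplicial and paracyclic
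correspondences of T.~Heine \cite{heine1,heine2}. They change the indexing $2$-category and keep
stable coefficients. A different categorification of the Dold-Kan theorem is due to H.~Heine
\cite{hheine}.

Our proof does not use Dyckerhoff's theorem, but it borrows three of his ideas: the cubes that
define the projection onto normalized chains, the description of the simplices of the nerve, and
the proof of conservativity by loop objects and semiorthogonal gluing. The categorified projection
is also studied in \cite{heine1,heine2}. Lax sums and their absoluteness come from \cite{cdw},
where the $\infty$-categories of morphisms are assumed cocomplete. The split five lemma plays a
similar role in Bourn's work on nonabelian normalization in ordinary categories \cite{bourn}.

\section{The classical Dold-Kan correspondence}

We outline a proof of the classical theorem in the form that will be categorified. Let $C$ denote
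the normalized chains functor. For an abelian group $B$, let $E^m(B)_n$ be the group of $B$-valued
functions on the monotone maps $[m]\to[n]$ which vanish on the noninjective maps. Let $D^m(B)$ be
the complex with $B$ in degrees $m+1$ and $m$, joined by the identity. Since $C(A_\bullet)_m$ is a
complement to the subgroup generated by degenerate simplices, we have
\[
  \Hom(A_\bullet,E^m(B))\cong\Hom(C(A_\bullet)_m,B)\cong\Hom(C(A_\bullet),D^m(B)),
\]
and one computes $C(E^m(B))\cong D^m(B)$. Every connective complex $B_\bullet$ is the limit of a
zigzag
\begin{equation}\label{eq:zigzag}
  D^0(B_0)\lra D^1(B_0)\lla D^1(B_1)\lra D^2(B_1)\lla D^2(B_2)\lra\cdots.
\end{equation}
Here, the map $D^m(B_m)\to D^{m+1}(B_m)$ is the identity in degree $m+1$, and the maps pointing
left are induced by $d$. Replacing $D$ by $E$ and taking the limit, we obtain a fully faithful
right adjoint of $C$. Finally, $C$ is conservative, by induction and the five lemma for the split
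sequences $\ker(d_{n+1})\to A_{n+1}\to A_n$.

After categorification, the two halves of this argument need different hypotheses. The right
adjoint exists as soon as we have finite colimits, while the five lemma uses prestability.

\section{The categorified Dold-Kan correspondence}

\subsection{Basic definitions}\label{sec:basic}

\subsubsection{$(\infty,2)$-categories}

An $(\infty,2)$-category $\bA$ is an $\infty$-category enriched in $\infty$-categories \cite{gh}.
We enlarge the universe whenever convenient. We write $\bA(A,B)$ for the $\infty$-categories of
morphisms and $\bA^\op$ for the result of reversing the $1$-morphisms. The {\em underlying
$\infty$-category} is obtained by discarding the noninvertible $2$-morphisms. We denote by $\Cat$
the $(\infty,2)$-category of $\infty$-categories, and by $\Fun(\bJ,\bA)$ that of functors and
natural (not lax) transformations. All diagrams are coherent; in \cite{dyck}, they are modelled
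by strict diagrams up to levelwise equivalence.

Limits are meant in the enriched sense. The {\em power} $B^P$ of an object $B$ by a poset $P$ is
characterized by $\bA(T,B^P)\simeq\Fun(P,\bA(T,B))$. We say that $\bA$ {\em has powers} if all
$B^{[n]}$ exist, and that it {\em has finite limits} if it also has a final object and pullbacks.

We use the following standard facts freely.
\begin{itemize}
\item The enriched Yoneda lemma holds, so that $\bA\to\Fun(\bA^\op,\Cat)$ is fully faithful
\cite{hinich}.
\item Equivalences in $\Fun(\bJ,\bA)$ are detected pointwise. If $\bA$ has limits or powers of a
given shape, then so does $\Fun(\bJ,\bA)$, and they are computed pointwise.
\item Given $F:\bJ\to\Cat$, replete full subcategories of the values of $F$ which are preserved
by all $1$-morphisms of $\bJ$ form a subfunctor.
\end{itemize}

A morphism $x\to y$ in an $\infty$-category is a {\em reflection} onto a full subcategory if $y$
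lies in that subcategory and $\Map(y,t)\to\Map(x,t)$ is an equivalence for all of its objects $t$.
We recognize adjunctions by the following criterion and its dual.
\begin{enumerate}[label=(A)]
\item\label{it:adj} Let $l$ and $r$ be functors with $lr\simeq\id$, and let $\eta:\id\to rl$ be
such that $l\eta$ and $\eta r$ are invertible. Then $r$ is fully faithful, and $\eta$ is the unit
of an adjunction $l\dashv r$.
\end{enumerate}
Full faithfulness follows from two-out-of-six for mapping spaces, and the rest is
\cite[5.2.7.4]{htt}. In this situation, a morphism $x\to ra$ is a reflection onto the essential
image $\im(r)$ if and only if $l$ inverts it.

\subsubsection{Prestable $\infty$-categories}\label{sec:prestable}

Let $\Cat_*\subset\Cat$ consist of the pointed $\infty$-categories and the functors preserving
zero objects. Let $\Rex\subset\Cat_*$ consist of those with finite colimits and the {\em right
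exact} functors, i.e., the functors preserving finite colimits. In both cases we keep all natural
transformations. We denote by
\[
  \St\subset\PSt\subset\Rex
\]
the full subcategories of stable and prestable $\infty$-categories.

For a prestable $\infty$-category $\Hc$, the Spanier-Whitehead category
\[
  \SW(\Hc)=\on{colim}\bigl(\Hc\overset{\Sigma}{\lra}\Hc\overset{\Sigma}{\lra}\cdots\bigr)
\]
is stable and contains $\Hc$ as a full subcategory closed under finite colimits and extensions
\cite[C.1.2.2, C.1.2.3]{sag}. A functor of prestable $\infty$-categories which preserves zero
objects and cofibers extends to an exact functor of Spanier-Whitehead categories, and is therefore
right exact. The same embedding shows that $\PSt\subset\Cat$ is closed under pullbacks, powers by
posets, and filtered colimits.

\subsubsection{Pointed $(\infty,2)$-categories and lax sums}

We call $\bA$ {\em pointed} if it has an object $0$ such that all $\bA(A,0)$ and $\bA(0,B)$ are
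contractible and the composite $A\to0\to B$ is a zero object of $\bA(A,B)$. Examples are $\Cat_*$,
$\Rex$, $\PSt$, $\St$, and the $(\infty,2)$-categories of diagrams in these. We call $\bA$ {\em
locally prestable} (resp.\ {\em locally stable}) if every $\bA(A,B)$ is prestable (resp.\ stable)
and composition is right exact in each variable.

\begin{defi}
A {\em lax sum} of a morphism $f:K\to A$ in $\bA$ consists of an object $X$, morphisms $i:K\to X$
and $s:A\to X$, and a $2$-morphism $\alpha:i\to sf$, with the following property. For every object
$B$, the functor $w\mapsto(wi,ws,w\alpha)$ is an equivalence from $\bA(X,B)$ to the comma
$\infty$-category of triples
\[
  (u:K\to B,\;\; v:A\to B,\;\; u\to vf).
\]
\end{defi}

\subsubsection{$2$-simplicial objects}

Let $\DDelta$ be the $2$-category with objects $[n]$, $n\ge0$, in which $\DDelta(m,n)$ is the
poset of monotone maps $[m]\to[n]$, ordered pointwise. We set $\bA_\DDelta=\Fun(\DDelta^\op,\bA)$.
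The inequalities $\partial_{k+1}\sigma_k\le\id\le\partial_k\sigma_k$ induce, in every
$2$-simplicial object, adjunctions
\[
  d_k\dashv s_k\dashv d_{k+1}
\]
in which $s_k$ is fully faithful. Suppose that the powers $B^{\DDelta(m,n)}$ exist for all $n$. By
the Yoneda lemma, evaluation at $\id_{[m]}$ gives an equivalence
\begin{equation}\label{eq:cofree}
  \bA_\DDelta(X_\bullet,B^{\DDelta(m,\bullet)})\simeq\bA(X_m,B).
\end{equation}
The map corresponding to $w:X_m\to B$ is given in degree $n$ by the diagram
$\sigma\mapsto w\sigma^*$.

\subsubsection{Connective chain complexes}

For pointed $\bA$, let $\Ch(\bA)\subset\Fun(\NN^\op,\bA)$ be the full subcategory of diagrams
$B_0\leftarrow B_1\leftarrow\cdots$ with $d^2\simeq0$. Since $\NN$ is a free category, a chain map
is a sequence of morphisms $u_n$ together with equivalences $du_{n+1}\simeq u_nd$. The space of
equivalences between two zero morphisms is contractible. Hence, defining $D^m(B)$ as in \S 2,
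passage to degree $m$ gives an equivalence
\begin{equation}\label{eq:disk}
  \Ch(\bA)(A_\bullet,D^m(B))\simeq\bA(A_m,B).
\end{equation}

\subsection{Statement of the theorem}

The functor $\Cc$ is defined in \S\ref{sec:chains}. We say that $\bA$ {\em has normalized chains}
if the kernels appearing in that definition exist. The nerve $\Nc$ is defined in
\S\ref{sec:nerve}.

\begin{thm}\label{thm:main}
Let $\bA$ be a pointed $(\infty,2)$-category that has normalized chains. The following are
equivalent:
\begin{enumerate}
\item\label{m1} $\bA$ is locally prestable, and every morphism has a lax sum.
\item\label{m2} $\bA$ has powers, and $\Cc:\bA_\DDelta\to\Ch(\bA)$ is an equivalence of
$(\infty,2)$-categories.
\item\label{m3} $\bA$ has powers, and $\Cc$ is an equivalence of underlying $\infty$-categories.
\end{enumerate}
If $\bA$ has finite limits, in which case powers and normalized chains exist automatically, then
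these conditions are also equivalent to each of the following:
\begin{enumerate}[resume]
\item\label{m4} $\bA$ is locally prestable.
\item\label{m5} $\Cc$ is fully faithful on underlying $\infty$-categories.
\end{enumerate}
When the conditions hold, the inverse of $\Cc$ sends a complex $B_\bullet$ to the $2$-simplicial
object representing $T\mapsto\Nc(\bA(T,B_\bullet))$.
\end{thm}

\begin{exa}\label{exa:coeff}
The $(\infty,2)$-category $\PSt$ has finite limits. It is locally prestable, because
$\PSt(\A,\B)$ is closed under finite colimits and extensions in $\Fun(\A,\SW(\B))$. The theorem
also applies to $\St$, and to presentable stable $\infty$-categories linear over a commutative
ring spectrum.

The lax additive $(\infty,2)$-categories of \cite{cdw} satisfy \ref{m1}. By Remark \ref{rem:idem}
below, they have normalized chains if their underlying $\infty$-category is idempotent complete.
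\end{exa}

\begin{rem}
The existence of powers cannot be omitted from \ref{m3}; see Example \ref{exa:powers}. We do not
know whether it can be omitted from \ref{m2}.
\end{rem}

\subsection{The categorified normalized chains functor $\Cc$}\label{sec:chains}

\begin{defi}
For $\X_\bullet\in(\Cat_*)_\DDelta$, let $\Cc(\X_\bullet)_n\subset\X_n$ be the full subcategory of
objects $x$ with $d_kx\simeq0$ for $1\le k\le n$. By the identity $d_kd_0=d_0d_{k+1}$, these form
a complex with differential $d_0$. A pointed $(\infty,2)$-category $\bA$ {\em has normalized
chains} if, for all $X_\bullet\in\bA_\DDelta$ and $n\ge0$, the functor
$T\mapsto\Cc(\bA(T,X_\bullet))_n$ is representable. The representing objects then define a functor
$\Cc:\bA_\DDelta\to\Ch(\bA)$.
\end{defi}

In $\Cat_*$, $\Rex$, and $\PSt$, the representing object is the full subcategory described above.
In diagram categories, it is formed pointwise. In all of these cases, $\Cc$ preserves limits.

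In the same cases, we have the {\em loop object} of \cite{dyck}. It is the subfunctor of
$[n]\mapsto\X_{[n]*[0]}$ given by $\Omega(\X_\bullet)_n=\ker(d_{n+1})\subset\X_{n+1}$, and it
satisfies
\begin{equation}\label{eq:loop}
  \Cc(\Omega(\X_\bullet))_n=\Cc(\X_\bullet)_{n+1}.
\end{equation}

For $\underline j\in[1]^m$, define $f_{\underline j}:[m]\to[m]$ by $0\mapsto0$ and
$k\mapsto k-1+j_k$ for $k\ge1$. Given $\X_\bullet\in\Rex_\DDelta$, let $\pi:\X_m\to\X_m$ be the
total cofiber of the cube $\underline j\mapsto f_{\underline j}^*$. This functor is right exact
and comes with a transformation $\id\to\pi$.

\begin{prop}\label{prop:pi}
The functor $\pi$ takes values in $\Cc(\X_\bullet)_m$, and $\id\to\pi$ is invertible on
$\Cc(\X_\bullet)_m$. For every $\B\in\Rex$, restriction defines an equivalence
\[
  \{F\in\Rex(\X_m,\B)\mid Fs_k\simeq0\text{ for }0\le k<m\}
  \overset{\simeq}{\lra}\Rex(\Cc(\X_\bullet)_m,\B)
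\]
with inverse $G\mapsto G\pi$.
\end{prop}
\begin{proof}
For $1\le k\le m$, put $e_k=s_{k-1}d_k$, and let $L_k$ be the cofiber of the counit $e_k\to\id$.
The operator $e_k$ is induced by the map that lowers $k$ to $k-1$ and fixes all other elements.
Thus $f_{\underline j}^*=e_1^{1-j_1}\cdots e_m^{1-j_m}$, and right exactness gives
$\pi\simeq L_1\cdots L_m$.

Since $s_{k-1}$ is fully faithful, we have $d_kL_k\simeq0$ and $L_ks_{k-1}\simeq0$. For $k<l$, the
simplicial identities give
\[
  d_le_k=s_{k-1}d_kd_l\qquad\text{and}\qquad e_ls_{k-1}=s_{k-1}s_{l-2}d_{l-1}.
\]
The full subcategories $\ker(d_l)$ and $\im(s_{k-1})$ are closed under cofibers. Hence, for $k<l$,
the functor $L_k$ preserves $\ker(d_l)$ and the functor $L_l$ preserves $\im(s_{k-1})$. It follows
that $d_k\pi\simeq0$ and $\pi s_{k-1}\simeq0$ for $1\le k\le m$.

If $x$ is normalized, then $e_kx\simeq0$ for all $k$, so $x\to\pi x$ is invertible. If $F$ is right
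exact and kills all degeneracies, then $Fe_k\simeq0$, so $F\to FL_k$ is invertible for all $k$.
Therefore $F\to F\pi$ is invertible. This shows that the two functors in the statement are inverse
to each other.
\end{proof}

\begin{rem}\label{rem:idem}
Let $\bA$ be pointed and locally prestable, and let $X_\bullet\in\bA_\DDelta$. Forming $\pi$ in
$\bA(X_m,X_m)$, we see that $T\mapsto\Cc(\bA(T,X_\bullet))_m$ is a retract of $\bA(-,X_m)$. So
$\bA$ has normalized chains whenever its underlying $\infty$-category is idempotent complete.
\end{rem}

\subsection{The categorified Dold-Kan nerve $\Nc$}\label{sec:nerve}

For $\B\in\Rex$, let
\[
  E^m(\B)_n\subset\Fun(\DDelta(m,n),\B)
\]
be the full subcategory of diagrams that vanish on all noninjective maps. This defines
$E^m(\B)\in\Rex_\DDelta$. Under \eqref{eq:cofree}, the maps that factor through $E^m(\B)$
correspond to the functors that kill all degeneracies. By Proposition \ref{prop:pi}, evaluation at
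$\id_{[m]}$ therefore induces an equivalence
\begin{equation}\label{eq:E}
  \Rex_\DDelta(\X_\bullet,E^m(\B))\simeq\Rex(\Cc(\X_\bullet)_m,\B).
\end{equation}

Let $\delta:E^m(\B)\to E^{m+1}(\B)$ be the map that corresponds under \eqref{eq:E} to the functor
$x\mapsto x(\partial_0)$ on $\Cc(E^m(\B))_{m+1}$. Explicitly, $(\delta x)(\sigma)$ is the total
cofiber of the $(m+1)$-cube $\underline j\mapsto x(\sigma f_{\underline j}\partial_0)$.

\begin{defi}\label{defi:nerve}
The {\em nerve} $\Nc(\B_\bullet)\in\Rex_\DDelta$ of a complex $\B_\bullet\in\Ch(\Rex)$ is the limit
of
\[
  E^0(\B_0)\overset{\delta}{\lra}E^1(\B_0)\overset{d}{\lla}E^1(\B_1)
  \overset{\delta}{\lra}E^2(\B_1)\overset{d}{\lla}E^2(\B_2)\overset{\delta}{\lra}\cdots.
\]
\end{defi}

Thus an $n$-simplex consists of diagrams $x^m:\DDelta(m,n)\to\B_m$ that vanish on noninjective
maps, together with equivalences $dx^{m+1}\simeq\delta x^m$. Since $E^m(\B)_n\simeq0$ for $m>n$,
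the limit is in each degree a finite iterated pullback. In particular, if all $\B_m$ are
prestable, then so are all $\Nc(\B_\bullet)_n$.

\begin{exa}
A $1$-simplex consists of an arrow $x_0\to x_1$ in $\B_0$, an object $x_{01}$ of $\B_1$, and an
equivalence $dx_{01}\simeq x_1/x_0$.
\end{exa}

\section{Proof of Theorem \ref{thm:main}}

We first prove the correspondence for $\PSt$. We then transfer it to general coefficients along
the Yoneda embedding, and finally prove the converse.

\subsection{The equivalence $\Cc\circ\Nc\simeq\id$}

Call $\Y_\bullet\in\Rex_\DDelta$ {\em local} if, for every $\X_\bullet\in\Rex_\DDelta$, the functor
\[
  \Cc:\Rex_\DDelta(\X_\bullet,\Y_\bullet)\lra\Ch(\Rex)(\Cc(\X_\bullet),\Cc(\Y_\bullet))
\]
is an equivalence. Since $\Cc$ preserves limits, limits of local objects are local.

\begin{prop}\label{prop:counit}
For every $\B_\bullet\in\Ch(\Rex)$, the nerve $\Nc(\B_\bullet)$ is local, and
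$\Cc(\Nc(\B_\bullet))\simeq\B_\bullet$. Consequently, $\Nc$ defines a fully faithful right adjoint
of $\Cc:\Rex_\DDelta\to\Ch(\Rex)$.
\end{prop}
\begin{proof}
A diagram $x:\DDelta(m,n)\to\B$ is normalized if and only if it vanishes on every map whose image
does not contain $\{1,\dots,n\}$. The only injective maps whose image contains this set are $\id$,
for $n=m$, and $\partial_0$, for $n=m+1$. By Lemma \ref{lem:point} below, evaluation at these two
maps gives an equivalence
\begin{equation}\label{eq:CE}
  \Cc(E^m(\B))\simeq D^m(\B).
\end{equation}
Comparing \eqref{eq:E} with \eqref{eq:disk}, we see that $E^m(\B)$ is local. Hence so is
$\Nc(\B_\bullet)$.

By the definition of $\delta$, the equivalences \eqref{eq:CE} identify $\Cc(\delta)$ with the
chain map that is the identity in degree $m+1$. So $\Cc(\Nc(\B_\bullet))$ is the limit of the
zigzag \eqref{eq:zigzag} formed from $\B_\bullet$. Under \eqref{eq:disk}, the functors
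$\id:\B_m\to\B_m$ and $d:\B_{m+1}\to\B_m$ define a cone over this zigzag with vertex $\B_\bullet$.
In degree $m$, the resulting map to the limit is
\[
  \B_m\lra 0\times_{\B_{m-2}}\B_{m-1}\times_{\B_{m-1}}\B_m\simeq\ker(d^2),
\]
where terms of negative degree are zero. It is an equivalence because $d^2\simeq0$.
\end{proof}

\begin{lem}\label{lem:point}
Let $P$ be a poset, $e\in P$, and $\B$ a pointed $\infty$-category. Evaluation at $e$ is an
equivalence from the $\infty$-category of diagrams $P\to\B$ vanishing away from $e$ to $\B$.
\end{lem}
\begin{proof}
These are exactly the diagrams obtained by right Kan extension from $\{e\}$ to $P_{\ge e}$,
followed by left Kan extension to $P$. Apply \cite[4.3.2.15]{htt}.
\end{proof}

\subsection{The equivalence $\Nc\circ\Cc\simeq\id$}

\begin{prop}\label{prop:pst}
The functor $\Cc:\PSt_\DDelta\to\Ch(\PSt)$ is an equivalence of $(\infty,2)$-categories with
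inverse $\Nc$.
\end{prop}
\begin{proof}
We first show that $\Cc$ is conservative. We prove by induction on $n$ that $F_n$ is an
equivalence for every map $F$ in $\PSt_\DDelta$ such that $\Cc(F)$ is an equivalence. For $n=0$,
this is clear. If it holds for $n$, then by \eqref{eq:loop} both $F_n$ and $\Omega(F)_n$ are
equivalences. The map $F$ is compatible with the adjunctions $d_n\dashv s_n\dashv d_{n+1}$,
including their units. So $F_{n+1}$ is an equivalence by Lemma \ref{lem:five} below.

Now let $\Y_\bullet\in\PSt_\DDelta$. By Proposition \ref{prop:counit}, there is a map
$\Y_\bullet\to\Nc(\Cc(\Y_\bullet))$ which $\Cc$ takes to an equivalence. Its target lies in
$\PSt_\DDelta$, so it is an equivalence, and $\Y_\bullet$ is local. Hence $\Cc$ is fully faithful
on $\PSt_\DDelta$. It is essentially surjective by Proposition \ref{prop:counit}.
\end{proof}

\begin{lem}\label{lem:five}
Let $s:\A\to\X$ and $s':\A'\to\X'$ be fully faithful functors with adjunctions
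$p\dashv s\dashv q$ and $p'\dashv s'\dashv q'$ in $\PSt$. Let $F:\X\to\X'$ be right exact, and
suppose that
\begin{enumerate}
\item $F$ restricts to equivalences $\im(s)\to\im(s')$ and $\ker(q)\to\ker(q')$,
\item for $x\in\ker(q)$, the image under $F$ of the unit $x\to spx$ is a reflection onto
$\im(s')$.
\end{enumerate}
Then $F$ is an equivalence.
\end{lem}
\begin{proof}
Let each of $x$ and $y$ lie in $\im(s)$ or in $\ker(q)$. We claim that $\Map(x,y)\to\Map(Fx,Fy)$
is an equivalence. If they lie in the same subcategory, this is (1). If $x\in\im(s)$ and
$y\in\ker(q)$, both spaces are contractible. If $x\in\ker(q)$ and $y\in\im(s)$, then (2) allows us
to replace $x$ by $spx$, and we are in the first case.

Both subcategories are closed under $\Sigma$, and the mapping spectrum from $x$ to $y$ in
$\SW(\X)$ has $n$th space $\Map(x,\Sigma^ny)$. So the exact functor $\SW(F)$ induces an equivalence
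on these mapping spectra. An arbitrary object $x\in\X$ sits in a cofiber sequence
\[
  sqx\lra x\lra x/sqx,
\]
whose last term lies in $\ker(q)$ because $q$ is right exact. It follows that $F$ is fully
faithful.

Similarly, every $x'\in\X'$ is the fiber in $\SW(\X')$ of a map $k'\to\Sigma a'$ with
$k'\in\ker(q')$ and $a'\in\im(s')$. By (1) and full faithfulness, this map is the image of a map
$k\to\Sigma a$ in $\X$. The fiber $x$ of the latter in $\SW(\X)$ is an extension of $k$ by $a$.
Hence $x\in\X$, and $Fx\simeq x'$.
\end{proof}

\subsection{$1$-simplices and lax sums}

The next statement is used in both directions of the theorem.

\begin{prop}\label{prop:laxsum}
Let $\bA$ be pointed with powers and normalized chains, and suppose that $\Cc$ is fully faithful
on underlying $\infty$-categories. Let $X_\bullet\in\bA_\DDelta$, and let
$i:\Cc(X_\bullet)_1\to X_1$ be the inclusion. Then $i$, $s_0$, and the unit $i\to s_0d_0i$ exhibit
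$X_1$ as a lax sum of the differential $d=d_0i$.
\end{prop}
\begin{proof}
We regard $\bA$ as a full subcategory of $\Fun(\bA^\op,\Cat_*)$, where powers by all posets exist.
Fix $B\in\bA$ and put $R_\bullet=B^{\DDelta(1,\bullet)}$. The inclusion
$\DDelta(1,n)\subset[n]\times[n]$ has the retraction $(j,k)\mapsto(\min(j,k),\max(j,k))$, which is
natural in $[n]\in\DDelta$. So $R_\bullet$ is a retract of $B^{[\bullet]\times[\bullet]}$, and the
latter belongs to $\bA_\DDelta$. Since retracts of equivalences are equivalences,
\begin{equation}\label{eq:R}
  \Map(X_\bullet,R_\bullet)\lra\Map(\Cc(X_\bullet),\Cc(R_\bullet))
\end{equation}
is an equivalence of spaces. By \eqref{eq:cofree}, its source is $\Map(X_1,B)$.

We compute the target. A normalized $n$-simplex of $R_\bullet$ is a diagram supported on the maps
$[1]\to[n]$ whose image contains $\{1,\dots,n\}$. Therefore:
\begin{itemize}
\item $\Cc(R_\bullet)_0=B$.
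\item $\Cc(R_\bullet)_1\simeq B^{[1]}$ consists of the diagrams $0\to x_{01}\to x_{11}$, and the
differential is evaluation at $11$.
\item $\Cc(R_\bullet)_2$ consists of the diagrams supported at $12$. By Lemma \ref{lem:point}, the
differential identifies it with the kernel of $\Cc(R_\bullet)_1\to\Cc(R_\bullet)_0$.
\item $\Cc(R_\bullet)_n\simeq0$ for $n\ge3$.
\end{itemize}
It follows that the components $u_0$, $u_1$ of a chain map to $\Cc(R_\bullet)$, together with
$du_1\simeq u_0d$, can be prescribed freely and determine the rest up to contractible choice.
Indeed, $u_1d$ lands in the kernel just mentioned, which gives $u_2$, and $u_2d\simeq0$ follows
from $d^2\simeq0$.

So the target of \eqref{eq:R} is the space of triples $(u,v,u\to vd)$. By the formula following
\eqref{eq:cofree}, the map \eqref{eq:R} is
\[
  w\mapsto(wi,\;ws_0,\;wi\to ws_0d_0i).
\]
Thus the functor in the definition of a lax sum is an equivalence on spaces of objects. Replacing
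$B$ by $B^{[1]}$ shows that it is an equivalence on spaces of arrows as well. Hence it is an
equivalence.
\end{proof}

\subsection{Local prestability is sufficient}

In this section, $\bA$ is pointed and locally prestable. The Yoneda embedding identifies it with a
full subcategory of
\[
  \hA=\Fun(\bA^\op,\PSt).
\]
Applying $\Fun(\bA^\op,-)$ to Proposition \ref{prop:pst}, we see that
$\Cc:\hA_\DDelta\to\Ch(\hA)$ is an equivalence. In particular, Proposition \ref{prop:laxsum}
applies to $\hA$. For $f:K\to A$ in $\bA$, we denote by $Y(f)_\bullet\in\hA_\DDelta$ the object
whose normalized complex is $f$, placed in degrees $1$ and $0$. Then $Y(f)_1$ is a lax sum of $f$
in $\hA$.

\begin{prop}\label{prop:suff}
In Theorem \ref{thm:main}, condition \ref{m1} implies \ref{m2} and the stated description of the
inverse. If $\bA$ has finite limits, then \ref{m4} implies \ref{m1}.
\end{prop}
\begin{proof}
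Assume \ref{m1}. We claim that if $X_\bullet\in\hA_\DDelta$ and all terms of $\Cc(X_\bullet)$ lie
in $\bA$, then $X_n\in\bA$ for all $n$. We use induction on $n$, for all such $X_\bullet$ at once.
The case $n=0$ is clear. If the claim holds for $n$, then $X_n$ and, by \eqref{eq:loop},
$\Omega(X_\bullet)_n$ lie in $\bA$. Apply Proposition \ref{prop:laxsum} to the $2$-simplicial
object $[k]\mapsto X_{[n-1]*[k]}$, where $[-1]=\emptyset$. It shows that $X_{n+1}$ is a lax sum in
$\hA$ of
\[
  d_n:\Omega(X_\bullet)_n\lra X_n.
\]
This morphism has a lax sum in $\bA$, which remains one in $\hA$ by Lemma \ref{lem:absolute} below.
So $X_{n+1}\in\bA$, proving the claim.

Since $\bA$ has normalized chains, the claim shows that the equivalence for $\hA$ restricts to an
equivalence $\bA_\DDelta\simeq\Ch(\bA)$. Its inverse is given pointwise by $\Nc$. For $B\in\bA$,
the object $B^{[\bullet]}\in\hA_\DDelta$ has normalized complex $D^0(B)$ by \eqref{eq:CE}. Hence
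the claim also shows that $\bA$ has powers.

Now assume \ref{m4} and that $\bA$ has finite limits. Write $A[1]$ for the complex with the single
term $A$ in degree $1$. The two-term complex $f:K\to A$ is the pullback
$D^0(A)\times_{A[1]}K[1]$. A $2$-simplicial object with normalized complex $A[1]$ is zero in
degree $0$, and hence is $A$ in degree $1$. Since the inverse of $\Cc$ preserves pullbacks, we
obtain
\[
  Y(f)_1\simeq A^{[1]}\times_AK.
\]
So this lax sum lies in the full subcategory $\bA$, and is a lax sum there.
\end{proof}

\begin{lem}\label{lem:absolute}
The inclusion $\bA\subset\hA$ preserves lax sums.
\end{lem}
\begin{proof}
Let $(X,i,s,\alpha)$ be a lax sum of $f:K\to A$ in $\bA$. We describe morphisms out of $X$ by
triples, and define $p,q:X\to A$ and $c:X\to K$ by
\[
  p=(f,\id_A,\id_f),\qquad q=(0,\id_A,0),\qquad c=(\id_K,0,0).
\]
Then $ps\simeq qs\simeq\id$, $ci\simeq\id$, $qi\simeq0$, $cs\simeq0$, and $p\alpha$ is invertible.
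In $\bA(X,X)$, we have
\[
  \id=(i,s,\alpha),\qquad sp=(sf,s,\id),\qquad sq=(0,s,0),\qquad ic=(i,0,0).
\]
Hence there is a $2$-morphism $(\alpha,\id):\id\to sp$, and a cofiber sequence
\begin{equation}\label{eq:sod}
  sq\xrightarrow{(0,\id)}\id\xrightarrow{(\id,0)}ic.
\end{equation}
Invertibility of a $2$-morphism between morphisms out of $X$ can be tested on its two components.
So the identities above show that these three $2$-morphisms satisfy the hypotheses of \ref{it:adj}
or its dual.

For every $T\in\bA$, we thus obtain adjunctions $p\dashv s\dashv q$ and $c\dashv i$ on $\bA(T,X)$,
with $s$ and $i$ fully faithful. By \eqref{eq:sod} and $qi\simeq0$, we have $\im(i)=\ker(q)$. Since
$p\alpha$ is invertible, the components of $\alpha$ are reflections onto $\im(s)$.

The universal property of $Y(f)_1$ provides a map $F:Y(f)_1\to X$ in $\hA$ that carries its
universal triple to $(i,s,\alpha)$. We have just checked that the value of $F$ at every $T$
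satisfies the hypotheses of Lemma \ref{lem:five}. So $F$ is an equivalence.
\end{proof}

\subsection{Local prestability is necessary}

\begin{prop}\label{prop:nec}
Let $\bA$ be pointed with powers and normalized chains, and suppose that $\Cc$ is fully faithful
on underlying $\infty$-categories. Then $\bA$ is locally prestable.
\end{prop}
\begin{proof}
Fix objects $A$ and $B$, and put $\Hc=\bA(A,B)$. Let $q,p:A^{[1]}\to A$ be evaluation at $0$ and
at $1$. Let $i,s,z:A\to A^{[1]}$ classify the arrows
\[
  0\to\id_A,\qquad \id_A\overset{=}{\to}\id_A,\qquad \id_A\to0.
\]
We apply Proposition \ref{prop:laxsum} to two different $2$-simplicial objects that have $A^{[1]}$
in degree $1$.

\medskip\noindent
{\em Step 1: $\Hc$ has cofibers.} For $A^{[\bullet]}$, we have $d_0=p$, $d_1=q$, and $s_0=s$. The
kernel of $q$ is $i$, and $pi=\id$. Proposition \ref{prop:laxsum} gives an equivalence
\begin{equation}\label{eq:first}
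  \bA(A^{[1]},B)\overset{\simeq}{\lra}\Fun([1],\Hc),\qquad w\mapsto(wi\to ws).
\end{equation}
Let $\eta:\id\to zq$ be the $2$-morphism given by the map of arrows $(q\to p)\to(q\to0)$ that is
the identity on $q$. Both $q\eta$ and $\eta z$ are invertible, and $qz=\id$. By \ref{it:adj},
applied to the precomposition functors, $w\eta:w\to wzq$ is a reflection onto the morphisms of the
form $vq$. Under \eqref{eq:first}, these morphisms correspond to the arrows $0\to v$.

A map of arrows $(a\to b)\to(0\to v)$ is a reflection onto the arrows with zero source exactly if
it is a pushout square. So the square
\[
  \kappa_A=\quad
  \begin{tikzcd}
    i\arrow{r}\arrow{d}[swap]{\eta i} & s\arrow{d}{\eta s}\\
    0\arrow{r} & z
  \end{tikzcd}
\]
has the property that $w\kappa_A$ is a cofiber sequence for every morphism $w$ out of $A^{[1]}$.
By \eqref{eq:first}, the $\infty$-category $\Hc$ has cofibers, and each of its cofiber sequences is
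of the form $w\kappa_A$.

\medskip\noindent
{\em Step 2: Composition preserves cofibers.} For postcomposition, this is immediate from Step 1.
Let $g:A'\to A$. The square $\kappa_Ag$ in $\bA(A',A^{[1]})\simeq\Fun([1],\bA(A',A))$ is a pushout,
because each of its two evaluations has a pair of opposite invertible edges. The square
$g^{[1]}\kappa_{A'}$ is a pushout by Step 1. Both are cofiber sequences on the same morphism
$(0\to g)\to(g\overset{=}{\to}g)$, so they are equivalent. Hence
$w\kappa_Ag\simeq(wg^{[1]})\kappa_{A'}$ is a cofiber sequence for every $w$.

\medskip\noindent
{\em Step 3: The second $2$-simplicial object.} For $T\in\bA$, let $S_n(T)$ be the
$\infty$-category of diagrams $x:\DDelta(1,n)\to\bA(T,A)$ such that $x_{kk}\simeq0$ for all $k$
and, for $j\le k\le l$, the square formed by $x_{jk},x_{jl},x_{kk},x_{kl}$ is a pushout. By Step 2,
this is functorial in $(T,[n])\in\bA^\op\times\DDelta^\op$.

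Restriction to $x_{01}\to\dots\to x_{0n}$ is an equivalence from $S_n(T)$ to
$\Fun([n-1],\bA(T,A))$. This is the usual Kan extension argument (cf.\ \cite[1.2.2.4]{ha}): one
extends by zero to the elements $kk$, and then by left Kan extension to all of $\DDelta(1,n)$. The
only colimits needed are the cofibers $x_{kl}=x_{0l}/x_{0k}$.

Hence $[n]\mapsto S_{[n]*[0]}$ is represented by an object $Y_\bullet\in\bA_\DDelta$ with
$Y_n\simeq A^{[n]}$. Its structure maps between $Y_0=A$ and $Y_1=A^{[1]}$ are $s_0=i$, $d_1=p$, and
$d_0=c$, where $c$ is the cofiber of $q\to p$. In particular, $c\dashv i$. The kernel of $p$ is
$z$. Writing $\theta:z\to icz$ for the unit, Proposition \ref{prop:laxsum} gives an equivalence
\begin{equation}\label{eq:second}
  \bA(A^{[1]},B)\overset{\simeq}{\lra}\{(u,v,u\to vcz)\},\qquad w\mapsto(wz,wi,w\theta).
\end{equation}

\medskip\noindent
{\em Step 4: Comparison.} Let $\Sigma_A$ be the suspension of $\id_A$ in $\bA(A,A)$. By Step 2, we
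have $v\Sigma_A\simeq\Sigma v$, naturally in morphisms $v$ out of $A$. Extend $\kappa_A$ by a
second cofiber sequence
\[
  s\lra z\overset{\partial}{\lra}\Sigma i\simeq i\Sigma_A.
\]
Since $cs\simeq0$ and composition with $c$ preserves cofibers, $c\partial$ is invertible. So
$\partial$ is a reflection onto the morphisms that factor through $i$, as is $\theta$. We may
therefore identify $cz$ with $\Sigma_A$ and $\theta$ with $\partial$.

Now $w\partial$ is the connecting map of the cofiber sequence $w\kappa_A$, naturally in $w$. Thus
\eqref{eq:second} is the composite of \eqref{eq:first} with the functor
\begin{equation}\label{eq:rho}
  \rho:\Fun([1],\Hc)\lra\{(u,v,u\to\Sigma v)\},\qquad
  (a\to b)\mapsto(b/a,\;a,\;b/a\to\Sigma a).
\end{equation}
Hence $\rho$ is an equivalence, and $\Hc$ is prestable by Lemma \ref{lem:rho} below. By Step 2 and
\S\ref{sec:prestable}, composition is right exact in each variable.
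\end{proof}

\begin{lem}\label{lem:rho}
Let $\Hc$ be a pointed $\infty$-category with cofibers for which the functor $\rho$ from
\eqref{eq:rho} is an equivalence. Then $\Hc$ is prestable.
\end{lem}
\begin{proof}
We have $\rho(0\to y)=(y,0,0)$ and $\rho(\id_x)=(0,x,0)$. Computing maps between these objects on
both sides of $\rho$, we obtain an equivalence
\[
  \phi:\Map(y,x)\simeq\Omega\Map(y,\Sigma x)\simeq\Map(\Sigma y,\Sigma x),
\]
natural in $x$ and $y$. Put $t_x=\phi(\id_x)$. Naturality in $y$ gives
$\phi\simeq t_x\circ\Sigma(-)$, and naturality in $x$ gives $\phi\simeq\Sigma(-)\circ t_y$. Choose
$g:x\to x$ with $\phi(g)\simeq\id$. Then $\Sigma g$ is a two-sided inverse of $t_x$. It follows
that $\Sigma$ is fully faithful.

Consequently, $\Hc$ embeds fully faithfully in the colimit $\SW(\Hc)$ along $\Sigma$, and the
embedding preserves zero objects and cofibers. The $\infty$-category $\SW(\Hc)$ is pointed, has
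cofibers, and its suspension functor is an equivalence. Such an $\infty$-category is stable
\cite[1.1.2.15, 1.4.2.27]{ha}.

An extension of $u\in\Hc$ by $v\in\Hc$ in $\SW(\Hc)$ is the fiber of a map $u\to\Sigma v$. By the
essential surjectivity of $\rho$, this is the connecting map of an arrow $v\to b$ in $\Hc$, so the
fiber is $b$. Thus $\Hc$ is closed under extensions, and in particular under finite sums. Being
closed under cofibers as well, it is closed under finite colimits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:suff} gives \ref{m1}$\Rightarrow$\ref{m2} and the description of the inverse,
and \ref{m2}$\Rightarrow$\ref{m3} is clear. Assume \ref{m3}. Then $\bA$ is locally prestable by
Proposition \ref{prop:nec}. Every morphism, viewed as a two-term complex, is of the form
$\Cc(X_\bullet)$, so it has a lax sum by Proposition \ref{prop:laxsum}. This proves \ref{m1}.

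If $\bA$ has finite limits, then \ref{m3}$\Rightarrow$\ref{m5} is clear,
\ref{m5}$\Rightarrow$\ref{m4} is Proposition \ref{prop:nec}, and \ref{m4}$\Rightarrow$\ref{m1} is
part of Proposition \ref{prop:suff}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:max}
Let $\bA$ be pointed with finite limits, and suppose that $\Cc$ is fully faithful on underlying
$\infty$-categories. Then every functor $U:\bA\to\Cat$ that preserves finite limits factors through
$\PSt$. In particular, $\PSt$ is the largest locally full subcategory of $\Cat_*$, closed under
finite limits, for which $\Cc$ is an equivalence.
\end{cor}
\begin{proof}
Let $U^\simeq$ be the space-valued functor of objects of $U$. It preserves finite limits, so its
$\infty$-category of elements $(T,x)$ is cofiltered. The natural map
\[
  \on*{colim}_{(T,x)}\bA(T,B)\lra U(B)
\]
is an equivalence on spaces of objects, because $U^\simeq$ is the colimit of the corepresentable
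functors mapping to it. Replacing $B$ by $B^{[1]}$, we see that it is an equivalence. By Theorem
\ref{thm:main}, the functor $U$ is thus a filtered colimit of functors with values in $\PSt$ along
pointwise right exact transformations.
\end{proof}

Let $\Cc'$ denote the variant of $\Cc$ defined by the kernels of $d_0,\dots,d_{n-1}$, with
differential $d_n$.

\begin{cor}\label{cor:stable}
Let $\bA$ be pointed with finite limits. Then $\Cc$ and $\Cc'$ are both equivalences if and only if
$\bA$ is locally stable.
\end{cor}
\begin{proof}
Reversing the order of each $[n]$ reverses the $2$-morphisms of $\DDelta$ and exchanges $d_k$ with
$d_{n-k}$. So $\Cc'$ is an equivalence if and only if $\Cc$ is one for the $(\infty,2)$-category
$\bA^{\mathrm{co}}$ obtained by reversing the $2$-morphisms. If $\bA$ is locally stable, then so is
$\bA^{\mathrm{co}}$, and Theorem \ref{thm:main} applies to both.

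Conversely, if both functors are equivalences, then each $\bA(A,B)$ and its opposite are
prestable. The adjoint functors $\Sigma\dashv\Omega$ on $\bA(A,B)$ are then both fully faithful,
and hence are equivalences.
\end{proof}

A {\em preaisle} in a stable $\infty$-category is a replete full subcategory closed under finite
colimits and extensions.

\begin{cor}\label{cor:aisle}
Let $\X_\bullet\in\St_\DDelta$. Intersection with the normalized chains is a bijection from the
families of preaisles $\Y_n\subset\X_n$ preserved by all faces and degeneracies to the families of
preaisles $\B_n\subset\Cc(\X_\bullet)_n$ preserved by $d$.
\end{cor}
\begin{proof}
Given $\B_\bullet$, Definition \ref{defi:nerve} shows that
$\Nc(\B_\bullet)\to\Nc(\Cc(\X_\bullet))\simeq\X_\bullet$ is in each degree the inclusion of a
preaisle. By Proposition \ref{prop:pst}, this construction is inverse to
$\Y_\bullet\mapsto\Cc(\Y_\bullet)$.
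\end{proof}

We conclude with a pointed $(\infty,2)$-category that is not locally prestable, although $\Cc$ is
an equivalence of underlying $\infty$-categories. It shows that powers are needed in condition
\ref{m3}.

\begin{exa}\label{exa:powers}
Let $\mathrm{h}\St$ be the homotopy $2$-category of $\St$. Define a $2$-category $\bE$ with the same
objects and $1$-morphisms. Its $2$-morphisms are pairs $(\alpha,n)$ of a $2$-morphism of
$\mathrm{h}\St$ and a {\em label} $n\in\NN$, where $(0,n)$ is identified with $(0,0)$. Both
compositions add labels. This is well defined because zero $2$-morphisms are absorbing. Put
\[
  \bA=\St\times_{\mathrm{h}\St}\bE.
\]
Each space of $2$-morphisms of $\bA$ arises from the corresponding space in $\St$ by replacing
every nonzero component with countably many copies. So $\bA$ is pointed, and the $2$-morphisms with
label $0$ form a copy of $\St$ that contains all invertible $2$-morphisms.

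The unit and counit of an adjunction $l\dashv r$ in $\bA$ have label $0$. If $l\not\simeq0$, this
follows from a triangle identity; if $l\simeq0$, both are zero. Further, the $2$-morphisms of
$\DDelta$ are generated under whiskering and composition by the inequalities
$\partial_{k+1}\le\partial_k$, and these are whiskerings of the units $\id\le\partial_k\sigma_k$.
Hence every functor $\DDelta^\op\times[n]\to\bA$ factors through $\St$.

It follows that $\bA_\DDelta$ and $\St_\DDelta$ have the same underlying $\infty$-category, and so
do $\Ch(\bA)$ and $\Ch(\St)$. Composition with a fully faithful exact functor remains fully
faithful on morphism categories in $\bA$, so the normalized chains agree as well. Thus $\Cc$ is an
equivalence of underlying $\infty$-categories.

However, a nonzero $u\in\bA(A,B)$ has no coproduct with itself. If $j_1,j_2:u\to w$ were one, the
codiagonal would force both to have label $0$. Then no $\gamma:w\to u$ could satisfy both
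$\gamma j_1=(\id,0)$ and $\gamma j_2=(\id,1)$. So $\bA$ is not locally prestable.
\end{exa}

\end{document}
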